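\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Triangulations of $n$--dimensional pseudomanifolds]{Triangulations of $n$--dimensional pseudomanifolds outside a set of optimal dimension, with an application to dimensions $4$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a topological stratified pseudomanifold of dimension $n$ has a piecewise linear structure outside a closed set of dimension at most $n-4$ and that, for $n\geq 5$, it can be triangulated outside a closed set of dimension at most $n-5$. Both bounds are optimal in every dimension. As an application, a compact pseudomanifold of dimension $4$ or $5$ becomes triangulable once finitely many points are deleted.
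\end{abstract}

\keywords{Pseudomanifold, triangulation, piecewise linear structure, Kirby--Siebenmann class, bounded surgery}

\maketitle

\section{Introduction}

Moise \cite{Mo52} proved in 1952 that topological $3$--manifolds can be triangulated, and Munkres \cite{Mu} soon carried this over to locally triangulable spaces of dimension at most $3$. Banagl and Friedman \cite{BF} used Munkres's theorem to triangulate all compact topological pseudomanifolds of dimension at most $3$. In this form their result fails in every higher dimension, already for manifolds. Freedman's $E_8$ manifold \cite{Fr} has no triangulation, by work of Casson \cite{AM}. In dimensions $n\geq5$, Kirby and Siebenmann \cite{KS} found an obstruction in degree $4$ to the existence of a piecewise linear (PL) structure. Galewski and Stern \cite{GS} and Matumoto \cite{Mat} found an obstruction in degree $5$ to the existence of any triangulation, and Manolescu \cite{Man} showed that it can be nonzero. For a manifold, however, the failure is confined to a small set. Quinn \cite{Q82} smoothed every connected $4$--manifold off one point. A connected $5$--manifold is triangulable off one point (see \cite{CKR}). In general the degrees of the two obstructions suggest exceptional sets of codimension $4$ and $5$.

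In this paper, we determine how much of an arbitrary topological pseudomanifold can be triangulated. The singular strata bring difficulties of their own. Each point of a stratum has a conical neighborhood, but two such neighborhoods are related by an arbitrary stratum-preserving homeomorphism, and the stratum need not have a bundle neighborhood or even a block bundle neighborhood \cite{HTWW}. The closest earlier work on this problem is that of Anderson and Hsiang \cite{AH1,AH2}. They built an obstruction theory for fitting a given PL structure on a stratum to a given one on the higher strata, and they related its coefficient groups to the algebraic $K$--theory of the links. Hughes, Taylor, Weinberger and Williams \cite{HTWW} later classified neighborhoods in spaces with two strata by means of approximate fibrations. These theories describe obstructions. Our aim is an existence theorem with no hypothesis on the strata or the links.

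We show that every pseudomanifold of dimension $n$ has a PL structure, compatible with its stratification, outside a closed set of dimension at most $n-4$. For $n\leq3$ this set is empty, which is the theorem of Banagl and Friedman. For $n\geq5$ we then gain one more dimension: there is a triangulation, with all skeleta as subcomplexes, outside a closed set of dimension at most $n-5$. Neither bound can be lowered in any dimension. So the worst case among pseudomanifolds is no worse than the worst case among manifolds. We claim no novelty for the case of manifolds itself.

The central step concerns strata of codimension $3$. It is a stable homeomorphism theorem for $\R^m\times cL$, where $m\geq2$ and $L$ is any compact $2$--pseudomanifold. We follow Anderson and Hsiang \cite{AH2} in converting homeomorphisms of such cones into bounded homeomorphisms, and we then use the bounded surgery of Ferry and Pedersen \cite{FP}. When $L$ contains a projective plane, surgery leaves a possible obstruction of order two, which we remove with an explicit homotopy equivalence. In the top stratum we trade the Kirby--Siebenmann class for cones on the Poincar\'e sphere. This idea is due to Siebenmann \cite{Si70}, and we use it in a form close to that of \cite{Q13}.

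As an application, we show that a compact pseudomanifold of dimension $4$ or $5$ can be triangulated after deleting at most one point from each component of each stratum. We do not know whether this number of points is the least possible; see the end of Section \ref{S: low}.

\section{Triangulability and extension properties of $n$--pseudomanifolds}\label{S: main}

We first fix the spaces and the structures under discussion. All spaces are separable and metrizable. This loses nothing, since the components of a paracompact pseudomanifold have these properties. Dimension means covering dimension, and a set of negative dimension is empty. We write $cL$ for the open cone on $L$ and $*$ for its vertex, with $c\emptyset=\{*\}$.

\begin{definition}
A \emph{(topological stratified) pseudomanifold of dimension $n$} is a space $X$ with closed subsets
\[
X=X_n\supset X_{n-1}=X_{n-2}\supset\cdots\supset X_0\supset X_{-1}=\emptyset
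\]
such that $X-X_{n-1}$ is dense and the following holds. Each point of the \emph{stratum} $S_m=X_m-X_{m-1}$ has an open neighborhood, called a \emph{chart}, that is homeomorphic to $\R^m\times cL$. Here the \emph{link} $L$ is a compact pseudomanifold of dimension $n-m-1$, and $X_i$ corresponds to $\R^m\times cL_{i-m-1}$ for $i\geq m$.
\end{definition}

This is the class of spaces considered in \cite{BF}. In a chart we identify $\R^m$ with $\R^m\times *$. A link of dimension $1$ is a finite union of circles. A link of dimension $2$ is a closed surface, possibly disconnected, with finitely many marked points, some of which may be identified with one another.

\begin{definition}
A \emph{polyhedral structure} on a space is a PL equivalence class of locally finite triangulations. A \emph{PL structure} on a pseudomanifold is defined by induction on dimension. It is a polyhedral structure in which each point of $S_m$ has a neighborhood that is PL homeomorphic, preserving strata, to an open subset of some $\R^m\times cL$, where $L$ has a PL structure. An \emph{almost PL structure} on an $n$--manifold is a polyhedral structure that is a PL manifold structure outside a closed subpolyhedron of dimension at most $n-4$.
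\end{definition}

In a PL structure every $X_i$ is a subpolyhedron and every stratum is a PL manifold. Polyhedral structures can also be described by atlases \cite[Chapter III]{Hu}, so each of these kinds of structure forms a sheaf. A structure \emph{near} a subset $A$ is a germ of structures on neighborhoods of $A$, or equivalently a section of the sheaf over $A$ \cite[II.3.3]{Go}. Structures given near the members of a locally finite family of closed sets can be glued if they agree near the intersections.

\begin{theorem}\label{T: main}
Let $X$ be a pseudomanifold of dimension $n$.
\begin{enumerate}
\item There is a closed set $Z\subset X$ with $\dim Z\leq n-4$ such that $X-Z$ has a PL structure.
\item If $n\geq5$, there is a closed set $Z\subset X$ with $\dim Z\leq n-5$ such that $X-Z$ has a triangulation in which every $X_i-Z$ is a subcomplex. This triangulation gives a PL structure near $X_{n-2}-Z$.
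\end{enumerate}
\end{theorem}

The bounds are shown to be optimal in Proposition \ref{P: sharp}. We will deduce the theorem from the following local statement, whose proof occupies the second half of this section.

\begin{proposition}\label{P: simplex}
Let $\R^m\times cL$ be a chart of dimension $n=m+q$, and let $\sigma\subset\R^m$ be a linear $k$--simplex. Every PL structure near $\bd\sigma$ in $\R^m\times cL$ extends to a PL structure near $\sigma$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k=0$ and $q\leq4$;
\item[(b)] $q=0$ and $k\leq3$;
\item[(c)] $q=2$ and $k\leq3$;
\item[(d)] $q=3$, $k=1$ and $n\geq5$.
\end{enumerate}
It extends to an almost PL structure near $\sigma$ in the case
\begin{enumerate}
\item[(e)] $q=0$, $k=4$ and $n\geq5$.
\end{enumerate}
\end{proposition}

The given structure need not be related in any way to the linear structure of $\R^m$. The theorem and the proposition are proved together by induction on $n$. The proposition in dimension $n$ uses the theorem only to put PL structures on links of dimension at most $\min(3,n-1)$.

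Our first lemma passes from simplices to a whole stratum. A closed subset is called \emph{discrete} if it has no accumulation points.

\begin{lemma}\label{L: stratum}
Let $S$ be the $m$--dimensional stratum of a pseudomanifold of dimension $n$. Suppose that $j\geq0$ and that, in every chart along $S$, PL structures extend from $\bd\sigma$ to $\sigma$ whenever $\dim\sigma\leq j$. Put $d=m-j-1$. Let $\Theta$ be a PL structure near a closed set $C\subset S$. Then there are a closed subset $Z$ of $S$, disjoint from $C$ and of dimension at most $d$, and a PL structure near $S-Z$ that agrees with $\Theta$ near $C$. If $d=0$, then $Z$ can be taken discrete in $S$.

If $m=n\geq5$, the same conclusion holds with $d=n-5$ and with an almost PL structure on $S-Z$.
\end{lemma}

\begin{proof}
Consider the sheaf on $S$ whose sections over an open set $V$ are the pairs $(Z,\Theta)$ in which $Z\subset V$ is closed of dimension at most $d$, and discrete if $d=0$, and $\Theta$ is a PL structure near $V-Z$. These conditions are local, by the countable sum theorem for dimension. We must extend the section $(\emptyset,\Theta)$ from $C$ to $S$.

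Choose a locally finite cover of $S$ by compact sets that lie in charts, and extend over them one at a time. This reduces us to the following problem. In a chart $\R^m\times cL$, we are given a section $(Z_0,\Theta_0)$ over an open neighborhood $V\subset \R^m$ of a compact set $C$. We want a section over $\R^m$ that agrees with it near $C$.

Choose a compact neighborhood $C'$ of $C$ in $V$. If $d=0$, choose it so that its frontier $\Fr C'$ misses $Z_0$. Put
\[
Z_1=Z_0\cap C',\qquad W=\R^m-Z_1,\qquad V_1=V-Z_0.
\]
Triangulate the open set $W$ by linear simplices, so finely that every simplex meeting $C'$ lies in $V_1$. Let $A$ be the subcomplex formed by these simplices and their faces, and let $R$ be the union of $A$ and the $j$--skeleton. By hypothesis we can extend $\Theta_0$ from $A$ over the remaining simplices of $R$, in order of increasing dimension. This gives a PL structure near some open neighborhood $O$ of $R$ in $W$.

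Let $R^*$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices not in $R$. It is closed in $W$ and has dimension at most $m-j-1=d$. Every simplex of the subdivision is the join of a face in $R$ and a face in $R^*$. The join lines identify $W-R-R^*$ with a product $P\times(0,1)$, where the parameter tends to $0$ at $R$. Choose a continuous function $\varepsilon\colon P\to(0,1/2)$ such that $(p,t)\in O$ for $t<2\varepsilon(p)$. Compress each line $p\times(0,1)$ onto $p\times(0,2\varepsilon(p))$, continuously in $p$, keeping $p\times(0,\varepsilon(p)]$ fixed. We obtain an open embedding
\[
\phi\colon W-R^*\to O
\]
that is the identity near $R$. Pulling back by $\phi\times\id_{cL}$ gives a PL structure near $\R^m-Z$, where $Z=Z_1\cup R^*$.

The set $Z$ is closed in $\R^m$ and has dimension at most $d$. As $R^*$ misses $C'$, the new pair agrees with $(Z_0,\Theta_0)$ on $\Int C'$. If $d=0$, then $Z_1$ is a finite subset of $\Int C'$, so $R^*$ cannot accumulate at $Z_1$ and $Z$ is discrete. This proves the first assertion.

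For the second assertion, use the sheaf of pairs $(Z,\Theta)$ with $\Theta$ almost PL, and take $j=4$. Parts (b) and (e) of Proposition \ref{P: simplex} require a PL structure near $\bd\sigma$, so we must cut off the set $Q\subset V-Z_0$ on which $\Theta_0$ is not PL. Choose a continuous function $\lambda\colon V\to\R$ that is greater than $3/4$ on $C$, is less than $1/4$ outside a compact set, and is piecewise linear on $V-Z_0$ with respect to $\Theta_0$. Such a function is obtained by PL approximation on $V-Z_0$ with an error that tends to zero at $Z_0$. For all but countably many $s\in(1/4,3/4)$, the set $Q\cap\lambda^{-1}(s)$ is a polyhedron of dimension at most $n-5$. If $n=5$, we may also assume that $\lambda^{-1}(s)$ misses $Z_0$, and then $Q\cap\lambda^{-1}(s)$ is finite. Now put $C'=\lambda^{-1}[s,\infty)$ and
\[
Z_1=(Z_0\cap C')\cup(Q\cap\Fr C'),\qquad V_1=V-Z_0-(Q-\Int C').
\]
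Then $Z_1$ is compact, $V_1$ is an open neighborhood of $C'-Z_1$, and $\Theta_0$ is PL on $V_1-C'$. Repeat the construction above with these sets. A simplex not in $A$ misses $C'$, so the structure is PL near those of its faces that lie in $A$. We can therefore use (b) on the simplices of dimension at most $3$, and then (e) on the $4$--simplices.

When $n=5$, the resulting set $R^*$ may accumulate at the finitely many points of $Q\cap\Fr C'$, but nowhere else. Delete a small closed ball about each of these points. Identify the complement of the ball with the complement of its center, by a homeomorphism supported in a slightly larger ball that misses $C$. After this change $Z$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
We work upward through the strata. Suppose that we have a closed set $Z\subset X_{m-1}$ and a PL structure on an open neighborhood $U$ of $X_{m-1}-Z$ in $Y=X-Z$. Let $q=n-m$. If $q\geq5$, we add all of $S_m$ to $Z$.

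Otherwise, choose a closed neighborhood $C_0$ of $X_{m-1}-Z$ in $Y$ with $C_0\subset U$. Apply Lemma \ref{L: stratum} to $C=C_0\cap S_m$. It gives a closed subset $Z'$ of $S_m$ and a structure near $S_m-Z'$. Since $Z'$ misses $C_0$, it is closed in $Y$, and so $Z\cup Z'$ is closed in $X$. The old and new structures agree near $C$. They therefore combine to a structure near $X_m-(Z\cup Z')$, and we continue with $Z\cup Z'$ in place of $Z$.

Proposition \ref{P: simplex} allows the following values of $j$, with the indicated bounds $d$ on $\dim Z'$:
\[
\begin{array}{c|cccccc}
 & q=4 & q=3,\ n\leq4 & q=3,\ n\geq5 & q=2 & q=0 & q=0,\ n\geq5\\
 &&&&&& \text{(almost PL)}\\ \hline
j & 0&0&1&3&3&4\\
d & n-5&n-4&n-5&n-6&n-4&n-5
\end{array}
\]
The final set $Z$ is a finite union of locally closed sets, so its dimension is the largest of their dimensions. Using the PL version of the lemma on the top stratum gives (1). Using the almost PL version gives (2).
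\end{proof}

Before turning to Proposition \ref{P: simplex}, we check that the theorem cannot be improved.

\begin{proposition}\label{P: sharp}
For every $n\geq4$ there is a closed $n$--manifold $M$ such that $M-Z$ has no PL structure for any closed $Z$ with $\dim Z\leq n-5$. For every $n\geq5$ there is a closed $n$--manifold $M$ such that $M-Z$ has no triangulation of any kind for any closed $Z$ with $\dim Z\leq n-6$. There is a closed $4$--manifold with no triangulation of any kind.
\end{proposition}

\begin{proof}
Suppose that $Z\subset M$ is closed and $\dim Z\leq n-r-1$. By Alexander duality, $H_i(M,M-Z;\Z)$ is the \v Cech cohomology group of $Z$ in degree $n-i$, with coefficients in the orientation system. It vanishes for $i\leq r$. Hence $H^r(M,M-Z;A)=0$ for every abelian group $A$, and $H^r(M;A)\to H^r(M-Z;A)$ is injective.

For the first claim, take $r=4$ and let $M$ be the product of the $E_8$ manifold with the $(n-4)$--torus. Its Kirby--Siebenmann class $\ks(M)\in H^4(M;\Z/2)$ is nonzero, and so it remains nonzero on $M-Z$.

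For the second, let $\mu$ be the Rokhlin homomorphism from the homology cobordism group of homology $3$--spheres to $\Z/2$, and let $\delta$ be the associated Bockstein. The class $\delta\,\ks(M)\in H^5(M;\ker\mu)$ restricts to the corresponding class of any open subset, and it vanishes for every triangulated manifold \cite{GS,Mat}. By \cite{GS,Man}, it is nonzero for some closed manifold of each dimension $n\geq5$. Now take $r=5$.

The last claim is Casson's theorem on the $E_8$ manifold \cite{AM}.
\end{proof}

We now prove Proposition \ref{P: simplex}, starting with the cases that reduce to manifold topology. We need three known results. In (M1) and (M3), manifolds have no boundary.

\begin{enumerate}
\item[(M1)] Let $M$ be a manifold of dimension at least $5$, with a PL structure near a closed set $C$. There is a natural class in $\check H^4(M,C;\Z/2)$ that vanishes exactly when the structure extends to $M$ \cite[Essays IV and V]{KS}.
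\item[(M2)] Manifolds of dimension at most $3$ have PL structures, unique up to isotopy \cite{Mo77}. A $4$--manifold, with or without boundary, has a smooth structure, and hence a PL structure, after one interior point is deleted from each compact component \cite{Q82}, \cite[\S8.2]{FQ}.
\item[(M3)] Let $S$ be a locally flat submanifold of codimension $2$ that is closed as a subset. A normal microbundle given near a closed subset of $S$ extends to a normal microbundle of $S$. This is due to Kirby and Siebenmann \cite{KS2} in ambient dimension at least $5$ and to Freedman and Quinn \cite[\S9.3]{FQ} in dimension $4$. In dimension $3$ it follows from the tameness of locally flat arcs. A locally flat PL submanifold of codimension $2$ has a PL normal microbundle \cite{Wa67}. Finally, $\TOP(2)\simeq O(2)$ and $\TOP(2)/\PL(2)$ is contractible \cite[Essay V, \S5]{KS}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{P: simplex}, except for case (d)]
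(a) The link has dimension at most $\min(3,n-1)$, so it has a PL structure by induction. Use the product structure on $\R^m\times cL$.

(b) If $n\geq5$, apply (M1), noting that $H^4(\R^n,\bd\sigma;\Z/2)=0$. If $n\leq4$, choose a compact PL manifold neighborhood $N$ of $\bd\sigma$ in the given structure. By (M2), the manifold $\R^n-\Int N$ has a PL structure, once finitely many points have been deleted in the case $n=4$. These points can be chosen off $\sigma$, since $k\leq3$. The two PL structures on $\bd N$ are isotopic, so they can be matched in a collar.

(c) Here $\R^m\times cL$ consists of finitely many copies of $\R^m\times\R^2$ joined along $\R^m$. First use (b), in dimension $m$, to extend the induced PL structure on $\R^m$ from $\bd\sigma$ to $\sigma$. Near $\bd\sigma$, each copy of $\R^m\times\R^2$ is a PL manifold in the given structure, with $\R^m$ as a locally flat PL submanifold. So it has a PL normal microbundle there. By (M3), this extends to a topological normal microbundle, and its PL structure extends over a neighborhood of $\sigma$. The total spaces give PL structures near $\sigma$ on all the copies. They agree on $\R^m$, and their union is the required structure.

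(e) We may assume that $\sigma\subset\R^4\times0\subset\R^4\times\R^{n-4}$. The obstruction of (M1) is an element $o$ of $H^4(\R^n,\bd\sigma;\Z/2)=\Z/2$. If $o=0$ we are done, so suppose that $o=1$.

Let $\Delta$ be Freedman's compact contractible $4$--manifold whose boundary is the Poincar\'e sphere $\Sigma$. Its double is $S^4$, so we can embed $\Delta$ in $\Int\sigma$ with bicollared boundary \cite{Fr}. Put the product PL structure near $\Sigma\times\R^{n-4}$. The obstruction to extending this structure together with the given one lies in
\[
H^4(\sigma,\bd\sigma\cup\Sigma;\Z/2)=H^4(\sigma-\Int\Delta,\bd;\Z/2)\oplus H^4(\Delta,\bd;\Z/2)=\Z/2\oplus\Z/2.
\]
By naturality its two components add up to $o$. The second is $\ks(\Delta)=\mu(\Sigma)=1$, so the first is zero. Thus the PL structure extends over $(\R^4-\Int\Delta)\times\R^{n-4}$ and is a product near $\Sigma\times\R^{n-4}$.

Collapsing the complement of an open boundary collar gives a cell-like map $\Int\Delta\to c\Sigma$. Its product with $\R^{n-4}$ is a proper cell-like map
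\[
\Int\Delta\times\R^{n-4}\to c\Sigma\times\R^{n-4}.
\]
The target is a manifold by the double suspension theorem \cite{Ca}. A proper cell-like map between manifolds of dimension $n\geq5$ can be approximated by homeomorphisms to within any positive continuous error function \cite{Si72}. Apply this over the product of $\R^{n-4}$ with a smaller open cone, with error tending to zero at its frontier. We obtain a homeomorphism that agrees with the original map near $\Sigma\times\R^{n-4}$. Use it to pull back the polyhedral structure of $c\Sigma\times\R^{n-4}$. The result fits the structure already constructed, and it is PL off a copy of $\R^{n-4}$.
\end{proof}

Case (d) needs more preparation. We begin with a homotopy equivalence made by Novikov's pinch construction; compare \cite{Mat2}. Let $I$ be a closed interval. The group of normal invariants of $\RP^2\times I$ relative to the boundary is
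\[
[\RP^2\times I/\bd,\,G/\TOP]\cong H^2(\RP^2\times I,\bd;\Z/2)\cong\Z/2.
\]
It is detected by the Arf invariant of the transverse preimage of $\RP^1\times I$.

\begin{lemma}\label{L: RP2}
There is a homotopy equivalence $\varphi$ of $\RP^2\times I$ that is the identity on the boundary and has nonzero normal invariant.
\end{lemma}

\begin{proof}
Let $M=\RP^2\times I$, and choose a $3$--ball $B\subset\Int M$ disjoint from $\RP^1\times I$. Pinch off a $3$--sphere inside $B$, and let $\varphi$ be the composite
\[
M\to M\vee S^3\to M.
\]
The second map is the identity on $M$. On $S^3$ it is the Hopf map $S^3\to S^2$ followed by the double cover of a slice $\RP^2\times\{t\}$. The map $\varphi$ is a homotopy equivalence, because it fixes each boundary component.

Since $\pi_2(O)=0$, there is a stable isomorphism $TM\cong\varphi^*TM$ that is the identity outside $B$. We use it to compute the normal invariant. The preimage of $\RP^1\times I$ consists of $\RP^1\times I$ itself and the preimage of the equator of $S^2$. The latter is the torus
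\[
\Omega=\{(z,w)\in S^3:|z|=|w|\}.
\]
It maps to the equator by $(z,w)\mapsto z/w$, and the equator double covers $\RP^1$. So the surgery kernel mod $2$ is $H_1(\Omega;\Z/2)$. Frame $\RP^1\times I$ by its coordinate directions. The Arf invariant we want is that of the spin structure which this framing and the bundle data induce on $\Omega$.

The torus lies in a ball on which $\varphi$ factors through $S^2$. On that ball, the stable isomorphism identifies the unique spin structure with the pullback of the spin structure of $S^2$. Along the equator, the framing by tangent and normal vectors does not extend stably over a hemisphere. So it differs from the spin structure of $S^2$ by the generator of $H^1(S^1;\Z/2)$. Let $a\in H^1(\Omega;\Z/2)$ be the pullback of this generator. Our spin structure on $\Omega$ is then the one induced by the embedding in $S^3$, changed by $a$.

The quadratic form of the embedded spin structure vanishes on the two coordinate circles of $\Omega$, as each bounds a disk in a complementary solid torus. The class $a$ is $1$ on both circles. The changed form is therefore $1$ on both members of a symplectic basis, and its Arf invariant is $1$.
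\end{proof}

A map between spaces equipped with maps to a Euclidean space is \emph{bounded} if it changes the Euclidean coordinate by a bounded amount. Bounded homotopies and bounded homotopy equivalences are defined accordingly.

\begin{lemma}\label{L: rigid}
Let $F$ be a compact surface, possibly with boundary, and let $m\geq2$. Let $T$ be an $(m+3)$--manifold with a proper map to $\R^m$, and let $\psi\colon T\to F\times I\times\R^m$ be a bounded homotopy equivalence that restricts to a homeomorphism of boundaries. Then $\psi|_{\bd T}$ extends to a bounded homeomorphism $T\to F\times I\times\R^m$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected. Let $\pi=\pi_1F$, with orientation character $w$. The Whitehead group of $\pi$ and the reduced groups $\widetilde K_i(\Z\pi)$, $i\leq0$, all vanish. For free groups and infinite surface groups see \cite{BL}. For $\Z/2$ this is classical; see \cite{Car} for the negative groups. Thus decorations of $L$--groups play no role, and bounded $h$--cobordisms over $\R^m$ with this fundamental group and of dimension $m+4\geq6$ are bounded products \cite{Pe}.

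Let $\mathcal S$ be the set of pairs $(T,\psi)$ as in the statement, up to bounded homeomorphism and bounded homotopy relative to the boundary. Since $m+3\geq5$, the bounded surgery sequence \cite[\S\S9--12]{FP} applies. Product with $\R^m$ identifies the bounded $L$--groups with those of $\Z\pi$, shifted by $m$ \cite{Ra1}. The sequence then reads
\[
\mathcal N_2\to L_4(\Z\pi,w)\to\mathcal S\to\mathcal N_1\to L_3(\Z\pi,w),
\]
where
\[
\mathcal N_i=[F\times D^i/\bd,\,G/\TOP]\cong H_{2+i}(F;\mathbf L\langle1\rangle^w)
\]
and the outer maps are the assembly maps \cite[\S18 and Appendices A, C]{Ra2}.

Suppose that $F$ is aspherical. Since $\dim F=2$, we may replace $\mathbf L\langle1\rangle$ by the periodic spectrum $\mathbf L$ in degrees $3$ and $4$. The assembly maps for $\mathbf L$ are isomorphisms for free groups and infinite surface groups \cite{BL}. So $\mathcal S$ is a point.

If $F=S^2$, then $\mathcal N_1=0$, and the top cell of $S^2\times D^2$ shows that $\mathcal N_2\to L_4(\Z)$ is onto. Again $\mathcal S$ is a point.

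If $F=\RP^2$, then $L_4(\Z\pi,w)=\Z/2$ is detected by the Arf invariant. It is generated by the product of $\RP^2$ with the $2$--dimensional Kervaire problem, because $\chi(\RP^2)$ is odd \cite[\S\S13A, 13B]{Wa}. So $\mathcal N_2\to L_4(\Z\pi,w)$ is onto, and $\psi$ is trivial in $\mathcal S$ whenever its normal invariant is zero. If its normal invariant is nonzero, replace $\psi$ by $(\varphi\times\id)\psi$, with $\varphi$ as in Lemma \ref{L: RP2}. This leaves the boundary map unchanged. The new normal invariant is zero by the composition formula, since $\mathcal N_1$ has order two.
\end{proof}

We can now prove the stable homeomorphism theorem mentioned in the introduction. It is convenient to state it for joins. Let $D=D^{m+1}$, and let $u_+$ and $u_-$ be the poles $\pm(0,\ldots,0,1)$ of $S^m=\bd D$. For a compact $2$--pseudomanifold $L$, let $J(L)$ be the quotient of $L\times D$ in which $L\times\{z\}$ is collapsed to $z$ for each $z\in S^m$. This is the join $S^m*L$, with strata
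\[
S^m,\qquad L_0\times\Int D,\qquad (L-L_0)\times\Int D.
\]
It contains $S^m\times cL$ as an open neighborhood of $S^m$. A homeomorphism $f\colon L'\to L$ induces $J(f)\colon J(L')\to J(L)$, which restricts to $\id\times cf$ on $S^m\times cL'$. For the rest of this section, homeomorphisms and open embeddings of stratified spaces are understood to preserve strata.

\begin{proposition}\label{P: stable}
Let $L'$ and $L$ be compact $2$--pseudomanifolds with PL structures, and let $m\geq2$. Let $H\colon J(L')\to J(L)$ be a homeomorphism that is the identity on $S^m$. Then there are a PL homeomorphism $f\colon L'\to L$ and a homeomorphism $G\colon J(L')\to J(L)$, equal to the identity on $S^m$, such that $G=H$ near $u_+$ and $G=J(f)$ near $u_-$.
\end{proposition}

\begin{proof}
We first make $H$ standard on the singular set. For $p\in L'_0$, the map $H$ carries $p\times D$ onto some $\bar p\times D$, by a homeomorphism $g_p$ of $D$ that fixes $S^m$. By the Alexander trick, $g_p$ is isotopic to the identity relative to $S^m$. By the fragmentation theorem of Edwards and Kirby \cite[Corollary 1.3 and \S7]{EK}, $g_p^{-1}$ is a product of time-one maps of isotopies $k_t$ of $D$ with the following properties: $k_0=\id$, each $k_t$ fixes $S^m$, and the isotopy is stationary on a neighborhood of $u_+$ or on a neighborhood of $u_-$.

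Choose a continuous $\beta\colon L\to[0,1]$ that is $1$ at $\bar p$ and $0$ at the other points of $L_0$. For each such isotopy, the formula $K(y,z)=(y,k_{\beta(y)}(z))$ defines a homeomorphism of $J(L)$. It fixes $S^m$ and is the identity near one of the poles. Suppose that $G$ solves the problem for $KH$. Then $G$ solves it for $H$ if $K$ is the identity near $u_+$, and $K^{-1}G$ solves it for $H$ if $K$ is the identity near $u_-$. So we may assume that every $g_p$ is the identity.

Next we make $H$ bounded. Choose radii $0=r_0<r_1<r_2<\cdots$ tending to $1$ so quickly that, for each $i\geq1$,
\begin{itemize}
\item $H$ and $H^{-1}$ take the part over $\{|z|\leq r_i\}$ into the part over $\{|z|<r_{i+1}\}$;
\item $H$ changes the $D$--coordinate by less than $1/i$ over $\{|z|\geq r_i\}$.
\end{itemize}
The second condition can be met by uniform continuity. Identify $\Int D$ radially with $\R^{m+1}$ so that the radius $r_i$ becomes $i$. At radius about $i$, the map $H$ now changes the radius by at most $2$ and the direction by $O(1/i)$. Hence $H\colon L'\times\R^{m+1}\to L\times\R^{m+1}$ is bounded. Conversely, any bounded homeomorphism extends by the identity on $S^m$ to a homeomorphism of the joins.

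Write points of $\R^{m+1}$ as $(x,t)\in\R^m\times\R$. Call a map \emph{level-preserving} if it commutes with projection to $\R^{m+1}$. It is enough to prove the following.
\begin{quote}
$(*)$ There is a bounded homeomorphism $G\colon L'\times\R^{m+1}\to L\times\R^{m+1}$ that equals $H$ for $t\gg0$ and is level-preserving for $t\ll0$.
\end{quote}
Indeed, on a hyperplane $t=-C$ far to the left, such a $G$ is a family of homeomorphisms $L'\to L$ parametrized by $\R^m$. This family is homotopic to a constant family. A homeomorphism of surfaces is isotopic, relative to finitely many marked points, to a PL homeomorphism \cite{Ep}. So we can take the constant value to be a PL homeomorphism $f$. Use this homotopy to redefine $G$ for $-C-1\leq t\leq-C$, and put $G=f\times\id$ for $t\leq-C-1$. The two half-spaces, together with the adjacent parts of $S^m$, contain neighborhoods of $u_+$ and $u_-$, so the proposition follows. Note that $(*)$ is unaffected if $H$ is composed on either side with level-preserving homeomorphisms.

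We construct $G$ first near the singular set. Choose disjoint conical neighborhoods of the points of $L'_0$, and likewise for $L_0$. Each is a union of planes joined at their origins, which we call \emph{branches}. Let $N'\subset L'$ and $N\subset L$ be the unions of the closed unit disks in the branches. Then
\[
F'=L'-\Int N'\qquad\text{and}\qquad F=L-\Int N
\]
are compact surfaces. The map $H$ pairs the branches of $L'$ with those of $L$. For each pair it gives a germ along $0\times\R^{m+1}$ of a homeomorphism of $\R^2\times\R^{m+1}$ that fixes $0\times\R^{m+1}$.

By (M3), there is a normal microbundle of $0\times\R^{m+1}$ that is the product microbundle for $t\leq-1$ and is the image of the product microbundle under $H$ for $t\geq1$. It is trivial. The half-spaces are contractible and $\TOP(2)\simeq O(2)$, so we can choose a trivialization that is given by $H$ for $t\geq2$ and by a constant orthogonal map for $t\leq-2$. Taking all branches together, we obtain a germ $e$ along $L'_0\times\R^{m+1}$ of an open embedding into $L\times\R^{m+1}$. It satisfies
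\begin{equation}\label{E: tube}
e=H\ \text{ for }t\geq2,\qquad e=\alpha\times\id\ \text{ for }t\leq-2,
\end{equation}
where $\alpha$ maps each branch orthogonally to its partner.

Choose a continuous function $r\colon\R^{m+1}\to(0,1]$ so small that, on the disks of radius $2r(x,t)$ in the branches, $e$ is an open embedding, satisfies \eqref{E: tube}, and changes $(x,t)$ by less than $1$. Choose level-preserving homeomorphisms $\theta'$ of $L'\times\R^{m+1}$ and $\theta$ of $L\times\R^{m+1}$ that multiply the disks of radius $2$ by $r(x,t)$. Replace $H$ and $e$ by $\theta^{-1}H\theta'$ and $\theta^{-1}e\theta'$. Now $e$ is a bounded open embedding of a neighborhood of $N'\times\R^{m+1}$, and \eqref{E: tube} still holds.

It remains to fill in one region. Take $C$ large compared with the bounds of $H$ and $e$, and let $I=[-C,C]$. Consider the closed subsets
\[
E_0=e(N'\times\R^{m+1}),\quad E_-=F\times\R^m\times(-\infty,-C],\quad E_+=H(F'\times\R^m\times[C,\infty))
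\]
of $L\times\R^{m+1}$. By \eqref{E: tube} and boundedness, $E_0$ coincides with $N\times\R^{m+1}$ near $E_-$ and with $H(N'\times\R^{m+1})$ near $E_+$. Also $E_-$ and $E_+$ are disjoint. The closure $T$ of the complement of these three sets is therefore a manifold, with boundary
\[
\bd T=(F\times\R^m\times\{-C\})\ \cup\ e(\bd F'\times\R^m\times I)\ \cup\ H(F'\times\R^m\times\{C\}).
\]
The coordinate $t$ is bounded on $T$, so $x\colon T\to\R^m$ is proper.

The space $(L-L_0)\times\R^{m+1}$ deformation retracts onto $T$. First push the part in $E_0$ radially outward, in the coordinates given by $e$. Then push $E_-$ along the $t$--lines and $E_+$ along their images under $H$. These homotopies are bounded over $\R^m$. Hence, if $\rho\colon L-L_0\to F$ is the radial retraction, the map
\[
\chi\colon T\to F\times\R^m,\qquad \chi(y,x,t)=(\rho(y),x),
\]
is a bounded homotopy equivalence.

Let $B=(F'\times\{C\})\cup(\bd F'\times I)$, which is a copy of $F'$ with a collar attached. The maps $H$ and $e$ define a bounded embedding $b\colon B\times\R^m\to\bd T$. Let $f_0\colon B\to F$ be the first coordinate of $\chi b$ on $B\times0$. This is a homotopy equivalence, because $H$ is a homeomorphism between the top strata. On $\bd B$ it is the homeomorphism $\alpha$ onto $\bd F$.

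A homotopy equivalence of compact surfaces that is a homeomorphism of boundaries is homotopic, relative to the boundary, to a homeomorphism. This is Nielsen's theorem \cite[Chapter 5]{ZVC}, together with the elementary cases of nonnegative Euler characteristic. Apply it to $f_0$, and slide $B$ across $F'\times I$ to $F'\times\{-C\}$. We obtain a homeomorphism $f_1\colon F'\to F$, equal to $\alpha$ on $\bd F'$, such that
\[
f_0\cup f_1\colon B\cup(F'\times\{-C\})\to F
\]
extends over $F'\times I$. Use $f_1\times\id$ to extend $b$ to a bounded homeomorphism
\[
b\colon\bd(F'\times I)\times\R^m\to\bd T.
\]

By the choice of $f_1$, the map $(f_1^{-1}\times\id)\chi b$ is boundedly homotopic to the projection onto $F'\times\R^m$. For the $F'$--coordinate this can be checked on $\bd(F'\times I)\times0$, and for the $\R^m$--coordinate one uses straight lines. Regard $(f_1^{-1}\times\id)\chi$ as a map into $F'\times\{0\}\times\R^m$, and deform it in a thin collar of $\bd T$. This gives a bounded homotopy equivalence $\psi\colon T\to F'\times I\times\R^m$ that equals $b^{-1}$ on $\bd T$.

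By Lemma \ref{L: rigid}, $b$ extends to a bounded homeomorphism $F'\times I\times\R^m\to T$. Define $G$ by this homeomorphism on $F'\times\R^m\times I$, by $e$ on $N'\times\R^{m+1}$, and on the rest of $F'\times\R^{m+1}$ by $f_1\times\id$ for $t\leq-C$ and by $H$ for $t\geq C$. The definitions agree on their overlaps, and $G$ satisfies $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: simplex}, case (d)]
Here $m\geq2$ and $\dim L=2$. Fix a PL structure on $L$. Call a structure near a point of $\R^m$ a \emph{product} if it is the product of some PL structure on an open subset of $\R^m$ with the structure of $cL$. Let $\sigma=[a,b]$, and let $a,a',b',b$ be distinct points in this order along $\sigma$. We claim that the given structure $\Theta_a$ near $a$ extends to a structure near $[a,a']$ that is a product near $a'$. The same will then hold for $b$ and $b'$. The two products can be joined along $[a',b']$ by applying case (b) to $\R^m$ and multiplying by $cL$. So the claim finishes the proof.

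Embed $\R^m$ in $S^m$ so that $a$ goes to $u_+$ and $a'$ goes to $u_-$. This makes $\R^m\times cL$ an open subset of $J(L)$. A PL chart for $\Theta_a$ gives a PL $2$--pseudomanifold $L'$ and a germ of a homeomorphism
\[
h\colon(J(L'),u_+)\to(J(L),u_+)
\]
that carries the standard structure of $S^m\times cL'$ to $\Theta_a$.

The spaces $J(L')-u_-$ and $J(L)-u_-$ are open cones with vertex $u_+$. Kwun's theorem \cite{Kw} says that any two open cone neighborhoods of a point are homeomorphic by a map that is the identity near the point. That map is built from radial pushes in the two cones, so here it preserves strata. Hence $h$ extends to a homeomorphism of the two open cones, and so to a homeomorphism $H_0\colon J(L')\to J(L)$ of their one-point compactifications.

Let $g=H_0|_{S^m}$, and let $\Lambda$ be the image under $g$ of the standard PL structure of $S^m$. The homeomorphism $H=H_0\circ(g^{-1}*\id_{L'})$ is the identity on $S^m$. Near $u_+$ it carries the product structure $\Lambda\times cL'$ to $\Theta_a$. Apply Proposition \ref{P: stable} to $H$. The image of $\Lambda\times cL'$ under the resulting $G$ is a PL structure near $S^m$ in $J(L)$. It equals $\Theta_a$ near $u_+$. It equals $\Lambda\times cL$ near $u_-$, because $f$ is PL. Its restriction to $[a,a']$ proves the claim.
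\end{proof}

\section{Pseudomanifolds of dimensions $4$ and $5$}\label{S: low}

In dimensions $4$ and $5$, Theorem \ref{T: main} gives a triangulation outside a closed set of dimension zero. As constructed, this set may be infinite even for compact $X$, since the points deleted from one stratum can accumulate at those deleted from a lower one. We now reduce it to a finite set whose size is bounded in terms of the stratification.

\begin{theorem}\label{T: low}
Let $X$ be a compact pseudomanifold of dimension $n$.
\begin{enumerate}
\item If $n=4$, then $X$ has a PL structure outside a finite set that consists of at most one point from each component of $S_1$ and of $S_4$.
\item If $n=5$, then $X$ has a triangulation, with all skeleta as subcomplexes, outside a finite set that consists of at most one point from each component of $S_0$, $S_1$, $S_2$ and $S_5$.
\end{enumerate}
\end{theorem}

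\begin{proof}
Follow the proof of Theorem \ref{T: main}. The table there shows that points are deleted only from the strata listed, and $S_0$ is finite. Consider the step for $S_m$, with $m\geq1$. By induction the set $Z$ deleted so far is finite. Lemma \ref{L: stratum} gives a set $Z'\subset S_m$ that is closed and discrete in $Y=X-Z$, and we have a structure near $Y_m-Z'$. Call the points of $Z'$ \emph{punctures}. The stratum $S_m$ has finitely many components. It is enough to reduce the number of punctures in one component $S$ to at most one, without changing the structure near $Y_{m-1}$ or the punctures in the other components.

Punctures can be moved as follows. In a chart $\R^m\times cL$, let $\tau\subset\R^m$ be a segment from a puncture $x$ to a point $x'$. Choose a continuous family of maps $\kappa_s$ of $\R^m$, $s\geq0$, supported in a small neighborhood of $\tau$, with the following properties. The map $\kappa_0$ collapses $\tau$ to $x'$ and takes $\R^m-\tau$ homeomorphically onto $\R^m-x'$. For $s>0$ the map $\kappa_s$ is a homeomorphism, and it is the identity once $s$ exceeds a small constant. If $|y|$ denotes the cone parameter, then
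\[
(v,y)\mapsto(\kappa_{|y|}(v),y)
\]
extends by the identity to a stratum-preserving homeomorphism $Y-\tau\to Y-x'$, supported as close to $\tau$ as we wish. Restrict the structure to the complement of $\tau$ and transport it by this homeomorphism. If the support is small enough, the new set of punctures is $(Z'-\tau)\cup\{x'\}$.

By a chain of such moves, we can carry a puncture to any point in the same component of any open subset of $S$, absorbing any punctures met on the way. If $S$ contains finitely many punctures, we carry them all to one point.

Suppose that $S$ contains infinitely many. Call a subset of $Y$ \emph{unbounded} if its closure in $Y$ is not compact. Then $S$ is unbounded. We claim that, for compact $K\subset Y$, the union of the bounded components of $S-K$ is bounded. We may assume that $K$ meets $S$, so that every component of $S-K$ has a limit point in $K$. Let $K'$ be a compact neighborhood of $K$. A component not contained in $K'$ must meet $\Fr K'$. This frontier is covered by finitely many charts that miss $K$, and each chart meets $S$ in a set with finitely many components. So only finitely many components of $S-K$ leave $K'$, and the claim follows.

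We can therefore choose compact sets $\emptyset=K_0=K_1\subset K_2\subset\cdots$, with interiors covering $Y$, such that every component of $S-K_i$ not contained in $K_{i+1}$ is unbounded. Suppose that all punctures of $S$ lie outside $K_{i+1}$, as they do for $i=0$. Finitely many of them lie in $K_{i+2}$. Each lies in an unbounded component of $S-K_i$, so it can be carried out of $K_{i+2}$ by moves supported away from $K_i\cup Y_{m-1}$ and from the other components of $S_m$. Do this for $i=0,1,2,\ldots$. Each point of $Y$ has a neighborhood that is affected by only finitely many moves. The structures thus converge to one that has no punctures in $S$ and is unchanged near $Y_{m-1}$.
\end{proof}

The puncture in a component of the top stratum cannot be avoided in general, by Proposition \ref{P: sharp}. We have not decided whether the punctures in $S_1$ are needed when $n=4$. They would be unnecessary if Proposition \ref{P: stable} held for $m=1$. Our proof does not reach that case, because Lemma \ref{L: rigid} would then require surgery on $4$--manifolds with free or surface fundamental groups. This question concerns only the number of exceptional points. The dimension of the exceptional set is settled for every $n$ by Theorem \ref{T: main} and Proposition \ref{P: sharp}.

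\end{document}
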